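\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\inCase}[1]{\smallskip\par\noindent\textit{#1}:}
\newcommand{\type}{\;\mathsf{type}}
\newcommand{\of}{{:}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\arr}{\mathsf{arr}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\Prod}{\mathsf{Pi}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\KK}{\mathsf{K}}
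\newcommand{\II}{\mathsf{I}}
\newcommand{\Base}{\mathbb{B}}
\newcommand{\Comb}{\mathbb{C}}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\real}[1]{\lvert #1 \rvert}
\newcommand{\tr}{\rightsquigarrow}
\newcommand{\sh}{^{\sharp}}

\begin{document}

\title{Finitary type theories without variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that dependent type theory can be presented without variables. We construct finitely many rule schemas, none of which binds a variable, such that every standard type theory formulated over a hierarchy of universes with dependent products is equivalent to an extension of these schemas by constants and closed equations. Examples include intensional and extensional Martin-L\"of type theory and homotopy type theory. The presentation is well-founded: each rule is type-checked using only the rules before it.

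This extends to dependent types Curry's finite axiomatization of the $\lambda$-calculus in combinatory logic. We also show that the hierarchy cannot be omitted: the logical framework with a single universe has no presentation by finitely many non-binding type formers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

We remove contexts, variables, binders and substitution from a large class of the finitary type theories of Haselwarter and Bauer~\cite{HB}. Their context-free theories remove the first of these. To do so they annotate variables with types, attach assumption sets to equations, and record conversions in terms. For the untyped and the simply typed $\lambda$-calculus one can go much further. By a theorem of Curry, finitely many combinators, their contraction rules, and finitely many closed equations give exactly $\beta\eta$-equality~\cite{CF,Barendregt,AKSV1}. To our knowledge it has remained open whether there is such a theorem for dependent types~\cite{AKSV1,AKSV2}.

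Two circularities stand in the way. First, the type of a dependent combinator contains binders, and removing them calls for the combinator itself. Second, the closed equations that are to replace reasoning under a binder must be well-typed, and checking this calls for reasoning under a binder. In a finitary type theory neither is allowed, because every rule must make sense in the theory of the rules that precede it.

We break the first circle by giving names to the type families that occur in the types of the combinators. We break the second without writing the equations down. We first add \emph{all} true closed equations, in stages, and prove by induction on the length of the context that all true open equations follow. We then identify finitely many open judgements that imply extensionality, and keep only the closed equations that their derivations use.

Our result covers the theories in which every type has a code in a universe and the remaining type formers operate on codes. Among them are Martin-L\"of type theory with or without equality reflection, homotopy type theory with higher inductive types, and theories with an impredicative or proof-irrelevant universe. It does not cover rules with type or equation premises, nor cumulativity expressed by equations between types. The closed equations are obtained by an effective procedure, but we have not computed them, and we do not claim that there are few.

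\subsection*{Contributions}

In Section~\ref{sec:theories} we describe the theories under consideration and reduce their rules to constants and closed equations (Proposition~\ref{prop:currying}). In Section~\ref{sec:combinatory} we introduce \emph{combinatory type theories}, show that combinators can be declared in a well-founded order (Lemma~\ref{lem:lifting}), and define bracket abstraction.

In Section~\ref{sec:meta} we prove that closed equations are complete for open ones (Proposition~\ref{prop:complete}). We deduce that there is a combinatory theory $\Comb$, given by finitely many schemas, all of whose extensions by constants and closed equations are extensional (Theorem~\ref{thm:extensional}).

In Section~\ref{sec:correspondence} we prove the main result: each of our theories is equivalent to an extension of $\Comb$ by one constant per symbol and one closed equation per equality rule (Theorem~\ref{thm:main}). We then show that a largest universe is an obstruction to any such result (Theorem~\ref{thm:necessity}). Earlier work is discussed in Section~\ref{sec:related}, and the longer inductions are in the appendix.

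\section{Type theories over a hierarchy of universes}
\label{sec:theories}

\subsection{Standard type theories}

We use the standard type theories of \cite[\S2]{HB}. Such a theory has the judgement forms $A \type$, $t : A$, $A \equiv B$ and $s \equiv t : A$. It is given by a family of specific rules, to which are added the structural rules and a congruence rule for each symbol. Each symbol is introduced by exactly one rule, and takes the premises of that rule as its arguments. A premise may be abstracted, as in $\{x \of A\}\, t : B$, in which case the argument binds~$x$. The specific rules carry a well-founded order, and the premises and the boundary of each rule must be well-formed in the theory of the preceding rules.

All contexts are assumed well-formed. We identify a rule whose premises are non-abstracted term premises with a judgement in the context that lists them. A \defemph{constant} is a term symbol without premises, and a \defemph{closed equation} is a term equality rule without premises.

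We use the following meta-theorems from \cite[\S3]{HB}.
\begin{enumerate}[label=(F\arabic*)]
\item Weakening, substitution, and instantiation of metavariables are admissible. Substituting or instantiating equal arguments in a type or a term gives equal results.
\item The presuppositions of a derivable judgement are derivable. To apply a congruence rule it suffices to derive the equations between the arguments.
\item If a symbol application is derivable, then so are the corresponding instances of the premises of its rule. Every type of a term is equal to the one given by the rule for its head symbol, or by the context if the term is a variable. In particular, types of terms are unique up to equality.
\end{enumerate}
By (F1), an entry of a context may be replaced with an equal type. By (F3), an equation $s \equiv t$ holds at every type of $s$ if it holds at one, so we often omit the type. A \defemph{substitution for $\Delta$ in $\Gamma$} assigns to each variable $z$ of $\Delta$ a term $\Gamma \vdash \theta(z) : \Delta(z)[\theta]$. Induction on $\Delta$ and (F1) give:
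\begin{enumerate}[label=(F\arabic*),start=4]
\item If $\theta$ is a substitution for $\Delta$ and $\theta(z) \equiv \theta'(z)$ for all $z$, then $\theta'$ is a substitution for $\Delta$, and $e[\theta] \equiv e[\theta']$ for every type or term $e$ over $\Delta$.
\end{enumerate}

\subsection{Universes and products}

A \defemph{level structure} is a set $L$ with operations $i \mapsto i^+$ and $(i,j) \mapsto i \sqcup j$, subject to no axioms. The natural numbers with successor and maximum give a predicative hierarchy. Changing $i \sqcup 0$ to $0$ makes the lowest universe impredicative, and a one-element set gives a type of all types. A \defemph{schema} is a rule whose levels are expressions in level variables. It stands for all its instances in~$L$.

The \defemph{universe rules} are
\[
  \vdash \U_i \type, \qquad
  a \of \U_i \vdash \El_i(a) \type, \qquad
  \vdash \uu_i : \U_{i^+}, \qquad
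  \vdash \El_{i^+}(\uu_i) \equiv \U_i .
\]
We call terms of type $\U_i$ \emph{codes}, write $t : a$ for $t : \El_i(a)$, and omit levels that can be inferred. The \defemph{base theory} $\Base$ consists of the universe rules and the following rules, each of which also has the premises $a : \U_i$ and $\{x \of a\}\, b(x) : \U_j$:
\begin{align*}
  &\vdash \pi(a,b) : \U_{i \sqcup j}, \\
  \{x \of a\}\, t(x) : b(x) &\vdash \lambda(a,b,t) : \pi(a,b), \\
  f : \pi(a,b),\ s : a &\vdash \app(a,b,f,s) : b(s), \\
  \{x \of a\}\, t(x) : b(x),\ s : a &\vdash \app(a,b,\lambda(a,b,t),s) \equiv t(s) : b(s), \tag{$\beta$}\\
  f : \pi(a,b) &\vdash \lambda(a,b,\{x\}\app(a,b,f,x)) \equiv f : \pi(a,b). \tag{$\eta$}
\end{align*}
We write $\pi\vec{x}.\,b$ and $\lambda\vec{x}.\,t$ for iterated products and abstractions.

\begin{definition}
A \defemph{theory over $\Base$} is a standard type theory that extends $\Base$ by term symbol rules and term equality rules, all of whose premises are term premises, possibly abstracted.
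\end{definition}

\begin{example}
Sums, identity types, natural numbers, $\mathsf{W}$-types, and lifting from one universe to another are introduced as operations on codes, with their usual constructors, eliminators and equations. Univalence is a constant. Equality reflection is the rule
\[
  a \of \U_i,\ s \of a,\ t \of a,\ p \of \mathsf{id}(a,s,t) \vdash s \equiv t : a,
\]
whose premises are all term premises.
\end{example}

The \defemph{code} of a type is defined by $\code{\U_i} = \uu_i$ and $\code{\El_i(a)} = a$. The \defemph{level} of $\U_i$ is $i^+$, and that of $\El_i(a)$ is~$i$.

\begin{lemma}
\label{lem:codes}
Consider a standard theory whose only rules concluding a type or a type equation are universe rules. If $A$ is a type of level $i$, then $\code{A} : \U_i$ and $\El_i(\code{A}) \equiv A$. If $A \equiv B$, then $A$ and $B$ have the same level and $\code{A} \equiv \code{B}$.
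\end{lemma}

\begin{proof}
The first claim follows by inversion. For the second, use induction on the derivation. The two sides of $\El_{i^+}(\uu_i) \equiv \U_i$ have the same level and code, and the congruence rule for $\El_i$ has the required equation as a premise. The remaining cases are reflexivity, symmetry, transitivity, and congruence for $\U_i$.
\end{proof}

Accordingly, we replace an entry $x \of A$ of a context by $x \of \code{A}$ without comment.

\subsection{Realizations}

A \defemph{realization} of a theory $D$ in a theory $T$ assigns to each symbol of $D$ an expression of $T$ in the premises of its rule, so that the induced map $e \mapsto \real{e}$ takes specific rules to derivable rules. By (F1) it preserves derivability. Such maps are studied in~\cite{Petkovic}.

\begin{definition}
\label{def:equivalence}
A realization is an \defemph{equivalence} if every context of $T$ is entrywise equal to the realization of a context of $D$, and for every context $\Gamma$ of $D$:
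\begin{enumerate}
\item every type in $\real{\Gamma}$ is equal to the realization of a type in $\Gamma$;
\item for every type $B$ in $\Gamma$, every term of $\real{B}$ is equal to the realization of a term of $B$;
\item two types in $\Gamma$, or two terms of the same type, are equal whenever their realizations are.
\end{enumerate}
\end{definition}

Thus an equivalence is a bijection on contexts, types and terms modulo judgemental equality. Equivalences compose.

\begin{proposition}
\label{prop:currying}
Every theory $T$ over $\Base$ is equivalent to an extension of $\Base$ by one constant for each additional symbol of $T$ and one closed equation for each additional equality rule.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:theories}.
\end{proof}

\section{Combinatory type theories}
\label{sec:combinatory}

\subsection{Primitive rules}

A dependent product is formed from a family, and a family is a function into a universe. We therefore introduce simple function types first. Writing $a \Rightarrow b$ for $\arr(a,b)$, the \defemph{primitive rules} are the universe rules and
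\begin{align*}
  a \of \U_i,\ b \of \U_j &\vdash \arr(a,b) : \U_{i \sqcup j}, \\
  a \of \U_i,\ b \of \U_j,\ f \of a \Rightarrow b,\ s \of a &\vdash \ap(a,b,f,s) : b, \\
  a \of \U_i,\ F \of a \Rightarrow \uu_j &\vdash \Prod(a,F) : \U_{i \sqcup j}, \\
  a \of \U_i,\ F \of a \Rightarrow \uu_j,\ f \of \Prod(a,F),\ s \of a &\vdash \App(a,F,f,s) : \ap(a,\uu_j,F,s).
\end{align*}
We abbreviate both applications to $f \cdot s$. The five symbols $\El$, $\arr$, $\ap$, $\Prod$, $\App$ are the \defemph{operators}. They are realized in $\Base$ by $\El$ and
\[
  \pi(a,\{x\}b), \qquad \app(a,\{x\}b,f,s), \qquad \pi(a,\{x\}F x), \qquad \app(a,\{x\}F x,f,s),
\]
respectively, where $F x$ stands for $\app(a,\{y\}\uu_j,F,x)$. The symbols $\U_i$ and $\uu_i$ are realized by themselves.

\begin{definition}
A \defemph{combinatory type theory} is a standard type theory that extends the primitive rules by constants, and by term equality rules whose premises are non-abstracted term premises.
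\end{definition}

No expression of a combinatory theory contains a binder, and a derivation of a non-abstracted judgement takes place in a single context. In particular, the derivation of a closed judgement contains no variables. Lemma~\ref{lem:codes} applies to these theories.

\begin{definition}
Let $\Gamma \vdash a : \U_l$ in a combinatory theory, and let $B$ be a type of level $j$ in $\Gamma, x \of a$.
\begin{enumerate}
\item A \defemph{family} for $B$ is a term $\Gamma \vdash F : a \Rightarrow \uu_j$ such that $\Gamma, x \of a \vdash F \cdot x \equiv \code{B}$.
\item An \defemph{abstraction} of $\Gamma, x \of a \vdash t : B$ is a term $\Gamma \vdash f : \Prod(a,F)$, where $F$ is a family for $B$, such that $\Gamma, x \of a \vdash f \cdot x \equiv t$.
\end{enumerate}
The theory is \defemph{extensional at $\Gamma$} if $\Gamma, x \of a \vdash f \cdot x \equiv g \cdot x$ implies $\Gamma \vdash f \equiv g$, whenever $f$ and $g$ are terms in $\Gamma$ of the same type $a \Rightarrow b$ or $\Prod(a,F)$. It is \defemph{extensional} if it is so at every context.
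\end{definition}

By Lemma~\ref{lem:codes}, equal types have the same families. If the theory is extensional at $\Gamma$, then families and abstractions are unique up to equality.

\subsection{Definitions}

A \defemph{definition} consists of a new constant $c$, followed by a \defemph{contraction rule}
\[
  x_1 \of a_1, \ldots, x_n \of a_n \vdash c \cdot x_1 \cdots x_n \equiv t .
\]
Here $c$ occurs only at the head of the left-hand side, and the annotations of the $k$-th application involve only $x_1, \ldots, x_{k-1}$. We realize $c$ by $\lambda\vec{x}.\,\real{t}$.

\begin{example}
To declare the polymorphic identity, first define $P : \uu \Rightarrow \uu$ by $P \cdot a \equiv a \Rightarrow a$, and then declare $\mathsf{i} : \Prod(\uu,P)$. The rule for $P$ gives $\mathsf{i} \cdot a$ the type $a \Rightarrow a$, so the rule $\mathsf{i} \cdot a \cdot x \equiv x$ is well-formed.
\end{example}

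The following form of $\lambda$-lifting~\cite{Johnsson} generalizes the example.

\begin{lemma}[Lifting]
\label{lem:lifting}
Let $D$ be a combinatory theory realized in $\Base$, and let $B$ be a type in $\Gamma, x \of a$. After adding finitely many definitions, $B$ has a family. Given a family $F$ for $B$ and a term $t : B$, after adding finitely many definitions, $t$ has an abstraction of type $\Prod(a,F)$. The extended theories are again combinatory and realized in $\Base$.
\end{lemma}

\begin{proof}
Let $\Gamma$ have variables $x_1, \ldots, x_n$. We prove the lemma by induction on $n$, together with the following claim.

\smallskip\noindent
$(S_n)$ \emph{For every code $b$ in $\Gamma$ there are, after adding finitely many definitions, a closed code $p$ with $\real{p} \equiv \pi\vec{x}.\,\real{b}$ and an iterated application $z \of p, \Gamma \vdash z \cdot x_1 \cdots x_n : b$, annotated as in a contraction rule.}
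\smallskip

For $(S_0)$ take $p = b$.

Assume $(S_n)$. Apply it to $a \Rightarrow \uu_j$, where $j$ is the level of $B$. Declare a constant $c : p$ with the contraction rule $c \cdot \vec{x} \cdot x \equiv \code{B}$. Both sides are well-typed in the preceding theory, and $c \cdot \vec{x}$ is a family for $B$. For the abstraction, apply $(S_n)$ to $\Prod(a,F)$ and declare a constant $d$ with the rule $d \cdot \vec{x} \cdot x \equiv t$. This is well-formed because $\El(F \cdot x) \equiv B$. In both cases the realization of the constant has type $\real{p}$, and the rule holds in $\Base$ by $\beta$. This proves the lemma for contexts of length~$n$.

For $(S_{n+1})$, let $b$ be a code in $\Gamma, x \of a$. Obtain a family $F$ for $\El(b)$ as above, and apply $(S_n)$ to $\Prod(a,F)$. Then $z \cdot \vec{x} \cdot x$ has type $F \cdot x \equiv b$. Moreover $\real{\Prod(a,F)} \equiv \pi x.\,\real{b}$, since the realization preserves $F \cdot x \equiv b$.
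\end{proof}

\subsection{Combinators and bracket abstraction}
\label{sec:bracket}

We apply Lemma~\ref{lem:lifting} finitely many times, starting from the primitive rules. We do so over the free level structure on countably many variables, and treat each new definition as a schema. First we obtain terms
\begin{align*}
  \kappa(a,b) &: a \Rightarrow \uu_j, & \kappa(a,b) \cdot x &\equiv b, \\
  \KK(a,b,y) &: \Prod(a,\kappa(a,b)), & \KK(a,b,y) \cdot x &\equiv y, \\
  \II(a) &: \Prod(a,\kappa(a,a)), & \II(a) \cdot x &\equiv x,
\end{align*}
for variables $a \of \U_l$, $b \of \U_j$, $y \of b$ and $x \of a$. These are abbreviations for constants applied to arguments.

Next let $\sigma$ be an operator, with premises $\Theta_\sigma = (M_1 \of B_1, \ldots, M_k \of B_k)$. Build a context
\[
  \Theta^*_\sigma = (a \of \U_l,\ f_1 \of \Prod(a,F_1),\ \ldots,\ f_k \of \Prod(a,F_k))
\]
one entry at a time, taking for $F_m$ a family for $B_m[f_1 \cdot x, \ldots, f_{m-1} \cdot x]$ provided by the lemma. In this context the lemma gives a term $\sigma^*(a,\vec{f})$ which is a family for $\El(f_1 \cdot x)$ if $\sigma = \El$, and is otherwise an abstraction of $\sigma(f_1 \cdot x, \ldots, f_k \cdot x)$. The combinator $\App^*$ is the dependent version of $\mathsf{S}$, since its rule reads
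\[
  \App^*(a,b,G,g,s) \cdot x \equiv (g \cdot x) \cdot (s \cdot x).
\]
Let $\Comb_0$ be the resulting theory. It has finitely many schemas and is realized in $\Base$.

\begin{definition}
Consider a combinatory theory containing $\Comb_0$, a code $a$, and an assignment $\rho$ of terms to variables. \defemph{Bracket abstraction} is defined on raw expressions by
\begin{gather*}
  z\sh = \rho(z), \qquad
  c\sh = \KK(a,\code{B_c},c), \qquad
  \U_j\sh = \kappa(a,\uu_j), \\
  \sigma(t_1, \ldots, t_k)\sh = \sigma^*(a,t_1\sh, \ldots, t_k\sh),
\end{gather*}
where $c$ is a constant with declared type $B_c$, and $\sigma$ is an operator. On judgements, with $j$ the level of $B$, we put
\begin{align*}
  (B \type)\sh &= (B\sh : a \Rightarrow \uu_j), &
  (A \equiv B)\sh &= (A\sh \equiv B\sh : a \Rightarrow \uu_j), \\
  (t : B)\sh &= (t\sh : \Prod(a,B\sh)), &
  (s \equiv t : B)\sh &= (s\sh \equiv t\sh : \Prod(a,B\sh)).
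\end{align*}
\end{definition}

The \defemph{standard assignment} on $\Gamma, x \of a$ is $\rho(x) = \II(a)$, and $\rho(y) = \KK(a,\code{\Gamma(y)},y)$ for $y$ in $\Gamma$. The \defemph{generic assignment} on $\Theta = (M_1 \of B_1, \ldots, M_k \of B_k)$ takes $a$ to be a fresh variable and sends each $M_m$ to a fresh variable $f_m$. With the latter we put
\[
  \Theta\sh = (a \of \U_l,\ f_1 \of \Prod(a,B_1\sh),\ \ldots,\ f_k \of \Prod(a,B_k\sh)).
\]
Bracket abstraction is compositional. For an expression or judgement $e$ over $\Theta$, abstracted with the generic assignment, there is a syntactic identity
\begin{equation}
\label{eq:compositional}
  (e[\vec{t}/\vec{M}])\sh = e\sh[\vec{t}\,\sh/\vec{f}\,],
\end{equation}
where on the right the variable $a$ is also replaced with the code used on the left.

\section{Meta-theorems about combinatory theories}
\label{sec:meta}

\subsection{Abstraction in extensional theories}

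Bracket abstraction need not produce well-typed terms in $\Comb_0$, because the families it computes need not be equal to the families that the combinators expect. Extensionality at a single context is enough to repair this.

\begin{lemma}
\label{lem:abstraction}
Let $D$ be a combinatory theory that contains $\Comb_0$ and is extensional at $\Gamma$. Let $\theta$ be a substitution for $\Delta$ in $\Gamma, x \of a$, and suppose that $\rho(z)$ is an abstraction of $\theta(z)$ for each $z$ in $\Delta$.
\begin{enumerate}
\item If $\Delta \vdash t : B$, then $t\sh$ is an abstraction of $t[\theta]$.
\item If $\Delta \vdash B \type$, then $B\sh$ is a family for $B[\theta]$.
\item If the term or type is $\sigma(\vec{t}\,)$, then $(a,\vec{t}\,\sh)$ is a substitution for $\Theta^*_\sigma$.
\end{enumerate}
In particular, every type in $\Gamma, x \of a$ has a family and every term has an abstraction.
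\end{lemma}

\begin{proof}
See Appendix~\ref{app:meta}.
\end{proof}

\subsection{Completeness of closed equations}

In this subsection we work over the free level structure. Call an equation between well-typed terms of the same type \defemph{true} if its realization is derivable in $\Base$. Let $\Comb_{n+1}$ extend $\Comb_n$ by all true closed equations whose two sides are well-typed in $\Comb_n$, and let $\Comb_\infty$ be the union. Ordering each equation by the stage at which it first appears shows that $\Comb_\infty$ is a combinatory theory. It is realized in $\Base$, so its derivable equations are true.

\begin{proposition}
\label{prop:complete}
The theory $\Comb_\infty$ is extensional and derives every true equation, in every context.
\end{proposition}

\begin{proof}
Say that $\Gamma$ is \emph{complete} if all true equations in $\Gamma$ are derivable. If $\Gamma$ is complete, then $\Comb_\infty$ is extensional at $\Gamma$. Indeed, a derivable equation $f \cdot x \equiv g \cdot x$ is true, so $f \equiv g$ is true by $\eta$ and congruence for $\lambda$.

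We show that every context is complete by induction on its length. The empty context is complete by construction, because derivations are finite. Suppose that $\Gamma$ is complete, and that $s \equiv t : B$ is true in $\Gamma, x \of a$. By Lemma~\ref{lem:abstraction} and extensionality at $\Gamma$, the terms $s$ and $t$ have abstractions $f$ and $g$ of a common type $\Prod(a,F)$. The equations $f \cdot x \equiv s$ and $g \cdot x \equiv t$ are derivable, hence true. So $f \cdot x \equiv g \cdot x$ is true, and by $\eta$ so is $f \equiv g$. This last equation lives in $\Gamma$ and is therefore derivable. Finally, $s \equiv f \cdot x \equiv g \cdot x \equiv t$.
\end{proof}

\subsection{Finitely many equations suffice}

Consider the following \defemph{laws}, stated with level variables and with $a \of \U_l$ a variable.
\begin{enumerate}[label=(L\arabic*)]
\item For each schema $\Theta \vdash \mathcal{J}$ of $\Comb_0$ with at least one premise, $\Theta\sh$ is well-formed and $\Theta\sh \vdash \mathcal{J}\sh$.
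\item For each operator $\sigma$, in the context $a, \Theta_\sigma$, the terms
\[
  a,\ \KK(a,\code{B_1},M_1),\ \ldots,\ \KK(a,\code{B_k},M_k)
\]
form a substitution for $\Theta^*_\sigma$. The value of $\sigma^*$ at them equals $\kappa(a,M_1)$ if $\sigma = \El$, and otherwise equals $\KK(a,\code{B},\sigma(\vec{M}))$, where $B$ is the result type of $\sigma$.
\item In the context $a,\ F \of a \Rightarrow \uu_j,\ f \of \Prod(a,F)$, the terms
\[
  a,\ \KK(a,\uu_l,a),\ \KK(a,a \Rightarrow \uu_j,F),\ \KK(a,\Prod(a,F),f),\ \II(a)
\]
form a substitution for $\Theta^*_{\App}$, and the value of $\App^*$ at them equals $f$.
\item In the contexts of the rules for $\arr$ and $\ap$, respectively,
\[
  a \Rightarrow b \equiv \Prod(a,\kappa(a,b)), \qquad \ap(a,b,f,s) \equiv \App(a,\kappa(a,b),f,s).
\]
\end{enumerate}

\begin{lemma}
\label{lem:laws}
The laws are derivable in $\Comb_\infty$.
\end{lemma}

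\begin{proof}
By Proposition~\ref{prop:complete}, Lemma~\ref{lem:abstraction} applies at every context.

For (L1), use the generic assignment and $\theta(M_m) = f_m \cdot x$. By induction on $m$, the term $B_m\sh$ is a family for $B_m[\theta]$, so $\Theta\sh$ is well-formed and $f_m$ is an abstraction of $\theta(M_m)$. The lemma now gives $\mathcal{J}\sh$ for the rules of the operators. The two sides of a contraction rule yield abstractions of equal terms, and these are equal by extensionality.

For (L2), take $\theta(M_m) = M_m$ and $\rho(M_m) = \KK(a,\code{B_m},M_m)$. The two sides are families for the same type, or abstractions of the same term. For (L3), apply the lemma to $\App(a,F,f,x)$ with the standard assignment, and note that $f$ is another abstraction of this term.

The first equation of (L4) is true, hence derivable. It makes the second one well-typed, and that one is true as well.
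\end{proof}

The laws comprise finitely many judgements, so their derivations use finitely many closed equations. The two sides of each such equation are typed using finitely many equations from earlier stages, and so on. Since the stages decrease, we collect in this way a finite set $E$ of closed equations.

\begin{definition}
For a level structure $L$, the theory $\Comb$ consists of the instances in $L$ of the schemas of $\Comb_0$ and of the equations in $E$.
\end{definition}

Substituting levels for level variables preserves derivations. Hence $\Comb$ is a combinatory theory, with the equations of $E$ ordered by stage. It is realized in $\Base$, and it derives all instances of the laws.

For the rest of the section, let $D$ be an extension of $\Comb$ by constants and closed equations, let $\Gamma \vdash a : \U_l$, and use the standard assignment on $\Gamma, x \of a$.

\begin{lemma}
\label{lem:constant}
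If $\Gamma \vdash t : B$ then $\Gamma \vdash t\sh \equiv \KK(a,\code{B},t)$. If $\Gamma \vdash B \type$ then $\Gamma \vdash B\sh \equiv \kappa(a,\code{B})$.
\end{lemma}

\begin{lemma}
\label{lem:deduction}
If $\Gamma, x \of a \vdash \mathcal{J}$ then $\Gamma \vdash \mathcal{J}\sh$.
\end{lemma}

\begin{proof}[Proofs]
See Appendix~\ref{app:meta}.
\end{proof}

\begin{theorem}[Extensionality]
\label{thm:extensional}
Every extension of $\Comb$ by constants and closed equations is extensional. In it, every type has a family and every term has an abstraction.
\end{theorem}

\begin{proof}
For $\Gamma \vdash f : \Prod(a,F)$ we have
\[
  \App(a,F,f,x)\sh = \App^*(a,a\sh,F\sh,f\sh,\II(a)) \equiv f
\]
by Lemma~\ref{lem:constant}, (F4) and (L3). If $f \cdot x \equiv g \cdot x$, then Lemma~\ref{lem:deduction} gives $(f \cdot x)\sh \equiv (g \cdot x)\sh$, and so $f \equiv g$. The case of simple functions reduces to this one by (L4). The second claim is then Lemma~\ref{lem:abstraction}.
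\end{proof}

\section{A correspondence between theories with and without variables}
\label{sec:correspondence}

\subsection{Translation to combinatory theories}

Let $T$ extend $\Base$, and let $D$ extend $\Comb$, by closed equations and by constants with the same names. Suppose that the realization of $\Comb$ in $\Base$ extends to one of $D$ in $T$ that fixes these constants. Bracket abstraction does not commute syntactically with substitution, so we translate from $T$ to $D$ by a relation, in the manner of Streicher's partial interpretation~\cite{Streicher}.

\begin{definition}
For a context $\Gamma$ of $D$, the relation $\Gamma \vdash e \tr e'$ between raw expressions of $T$ and expressions of $D$ is generated by the clauses below. In them, $(a,\{x\}b) \tr (a',F)$ abbreviates the conditions
\[
  \Gamma \vdash a \tr a', \qquad \Gamma \vdash a' : \U_i, \qquad \Gamma \vdash F : a' \Rightarrow \uu_j, \qquad \Gamma, x \of a' \vdash b \tr F \cdot x,
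\]
where $i$ and $j$ are the levels carried by the symbol being translated.
\begin{enumerate}[start=0]
\item If $e \tr e'$ and $\Gamma \vdash e' \equiv e''$, then $e \tr e''$.
\item The variables of $\Gamma$, the constants of $T$, and the types $\U_i$ are related to themselves. If $a \tr a'$ and $a' : \U_i$, then $\El_i(a) \tr \El_i(a')$.
\item If $(a,\{x\}b) \tr (a',F)$, then $\pi(a,\{x\}b) \tr \Prod(a',F)$.
\item If $(a,\{x\}b) \tr (a',F)$, $\Gamma \vdash f : \Prod(a',F)$, and $\Gamma, x \of a' \vdash t \tr f \cdot x$, then $\lambda(a,\{x\}b,\{x\}t) \tr f$.
\item If $(a,\{x\}b) \tr (a',F)$, $g \tr g'$ with $g' : \Prod(a',F)$, and $s \tr s'$ with $s' : a'$, then $\app(a,\{x\}b,g,s) \tr \App(a',F,g',s')$.
\end{enumerate}
When $e \tr e'$ we call $e'$ a \defemph{translate} of $e$.
\end{definition}

\begin{lemma}
\label{lem:relation}
Translates are well-formed, and the following hold.
\begin{enumerate}
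\item The relation is stable under weakening, and under replacing entries of the context with equal types. If $\Gamma, y \of A, \Delta \vdash e \tr e'$ and $\Gamma \vdash s \tr s'$ with $s' : A$, then $\Gamma, \Delta[s'/y] \vdash e[s/y] \tr e'[s'/y]$.
\item Any two translates of an expression are equal.
\item If $\Gamma \vdash e \tr e'$, then $T$ derives $\real{\Gamma} \vdash \real{e'} \equiv e$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:correspondence}.
\end{proof}

Say that $D$ \defemph{matches} $T$ if the type of each additional constant of $D$ is a translate of its type in $T$, and each additional equation of $T$ has a counterpart in $D$ whose sides and type are translates of its own.

\begin{lemma}
\label{lem:translation}
Suppose that $D$ matches $T$, and that each entry of $\Gamma$ is a translate of the corresponding entry of a context $\Gamma_0$ of $T$.
\begin{enumerate}
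\item If $\Gamma_0 \vdash B \type$, then $B$ has a translate in $\Gamma$.
\item If $\Gamma_0 \vdash t : B$, then $t$ and $B$ have translates $t'$ and $B'$ with $\Gamma \vdash t' : B'$.
\item If $\Gamma_0 \vdash A \equiv B$, then $A$ and $B$ have a common translate. If $\Gamma_0 \vdash s \equiv t : B$, then $s$ and $t$ have a common translate, whose type is a translate of $B$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:roundtrip}
Suppose that $D$ matches $T$. Then $\Gamma \vdash \real{e} \tr e$ for every type or term $e$ of $D$ in context $\Gamma$.
\end{lemma}

\begin{proof}[Proofs]
See Appendix~\ref{app:correspondence}.
\end{proof}

\subsection{Elimination of variables}

\begin{theorem}[Elimination of variables]
\label{thm:main}
For every theory $T$ over $\Base$ there is a combinatory theory $D$ and an equivalence from $D$ to $T$. The theory $D$ extends $\Comb$ by one constant for each additional symbol of $T$ and one closed equation for each additional equality rule of $T$.
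\end{theorem}

\begin{proof}
By Proposition~\ref{prop:currying} we may assume that the additional rules of $T$ are constants and closed equations. We refine their order to a well-order and construct by recursion a matching theory $D$ realized in $T$.

Suppose this has been done for the rules preceding $R$. The boundary of $R$ is well-formed with respect to those rules. If $R$ declares $c : B$, then Lemma~\ref{lem:translation} gives a translate $B'$ of $B$, and we declare $c : B'$. If $R$ is $s \equiv t : B$, then Lemmas~\ref{lem:translation} and~\ref{lem:relation}(2) give translates $s', t' : B'$, and we add $s' \equiv t' : B'$. In both cases the new rule is well-formed over the earlier ones, and the realization extends by Lemma~\ref{lem:relation}(3). At limits we take unions.

It remains to check Definition~\ref{def:equivalence}. Let $\Gamma$ be a context of $D$. By Lemma~\ref{lem:roundtrip}, its entries are translates of those of $\real{\Gamma}$. So every type in $\real{\Gamma}$ has a translate, and is equal to the realization of that translate by Lemma~\ref{lem:relation}(3). The claim about contexts follows by induction on their length. Likewise a term $t : \real{B}$ has a translate $t' : B'$ with $\real{t'} \equiv t$. Both $B'$ and $B$ are translates of $\real{B}$, so $t' : B$.

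Finally, suppose that $\real{e_1} \equiv \real{e_2}$. Then $\real{e_1}$ and $\real{e_2}$ have a common translate $e$. They also have the translates $e_1$ and $e_2$, respectively, so $e_1 \equiv e \equiv e_2$.
\end{proof}

\begin{corollary}
Let $B$ be a type and $s, t : B$ terms of $T$, in any context $\Gamma$. There are a closed type $B'$ and closed terms $s', t' : B'$ of $D$ such that $B$ is inhabited in $\Gamma$ if and only if $B'$ has a closed term, and $\Gamma \vdash s \equiv t : B$ if and only if $\vdash s' \equiv t' : B'$. The derivations of these closed judgements in $D$ contain no variables.
\end{corollary}

\begin{proof}
By $\beta$ and $\eta$ we may pass to $\pi\Gamma.\,\code{B}$, $\lambda\Gamma.\,s$ and $\lambda\Gamma.\,t$. Apply Theorem~\ref{thm:main} in the empty context. The statement about $B$ and $B'$ does not depend on $s$ and $t$ being given.
\end{proof}

All the rules of $D$ that have premises belong to $\Comb_0$, and do not depend on $T$. For instance, equality reflection is the motivating example for the assumption sets of \cite[\S4]{HB}, but here it is a single closed equation at each level. When $L$ and $T$ are finite, as for a type of all types, the theory $D$ is finite.

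\subsection{The need for a hierarchy}

The construction uses that every type has a code. To see that this cannot simply be dropped, consider a standard theory $T$ with a product $\Pi(A,\{x\}B)$ of arbitrary types, a type $\U$, and a type $\El(a)$ for each $a : \U$. Call $\U$ a \emph{kind}, and call $\Pi(A,\{x\}K)$ a kind when $K$ is one. We assume:
\begin{enumerate}[label=(\roman*)]
\item if $K$ is a kind and $K \equiv B$, then either both are $\U$, or both are products, with equal domains and equal codomains;
\item $\El(X) \equiv \El(Y)$ is not derivable in $X \of \U,\ Y \of \U,\ x \of \El(X),\ y \of \El(Y)$.
\end{enumerate}
These hold for the logical framework, whose only specific rules are those for $\U$, $\El$, and products with $\beta$ and $\eta$. There (i) holds for all types, by induction on derivations, as no specific rule concludes a type equation. For (ii), interpret types as sets and $\U$ as a set of two distinct nonempty sets.

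\begin{theorem}
\label{thm:necessity}
Suppose that $T$ satisfies \textup{(i)} and \textup{(ii)}. Let $D$ be a standard theory with finitely many type symbols, none of which has an abstracted premise. Then no realization of $D$ in $T$ is an equivalence.
\end{theorem}

\begin{proof}
The realization of a type symbol consists of some number $p \geq 0$ of nested products, ending in an expression $H$ that is not a product. Let $n$ bound all these numbers, and consider the kind
\[
  K = \Pi(X \of \U)\,\Pi(x_1 \of \El(X)) \cdots \Pi(x_n \of \El(X))\;\U .
\]
Suppose that $K$ is equal to the realization of a closed type $S(\vec{e}\,)$ of $D$, chosen of least size. Let $p$ and $H$ belong to $S$. Applying (i) $p$ times shows that the instance of $H$ at $\real{\vec{e}\,}$ is equal to the kind $K'$ obtained by removing $p$ products from $K$. As $p \leq n$, the kind $K'$ is a product. So by (i), $H$ must be a type metavariable. It takes no arguments, hence its instance is a closed type $\real{e_k}$.

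If $p = 0$, then $e_k$ contradicts minimality. If $p \geq 1$, then $K'$ has domain $\El(X)$, and by (i) we get $\El(X) \equiv C$ for a closed type $C$, in the context $X, x_1, \ldots, x_{p-1}$. Substitute $x$ for all the $x_m$ to get $\El(X) \equiv C$, and substitute $Y$ for $X$ and $y$ for all the $x_m$ to get $\El(Y) \equiv C$. This contradicts (ii).
\end{proof}

\section{Related and future work}
\label{sec:related}

\subsubsection*{Combinatory logic}
The finite axiomatization of the untyped $\lambda$-calculus by closed equations is due to Curry~\cite{CF}; see \cite[Ch.~7]{Barendregt} and the analysis by Selinger~\cite{Selinger}. Lemmas~\ref{lem:constant} and~\ref{lem:deduction} follow the classical argument, and our laws play the part of Curry's axioms. In the classical case one passes from such laws to closed equations by abstracting their variables. With dependent types this step presupposes further equations, and Proposition~\ref{prop:complete} is what shows that the process ends.

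\subsubsection*{Dependently typed combinators}
Altenkirch, Kaposi, \v{S}inkarovs and V\'egh~\cite{AKSV1} give an algebraic proof of the correspondence for simple types, with the dependent case as a goal. In~\cite{AKSV2} they approach dependent combinators through declarations that refer to themselves, without obtaining an equivalence with a $\lambda$-calculus. Our auxiliary constants make such self-reference unnecessary.

Bunder and Dekkers~\cite{BD} show that many pure type systems have no Hilbert-style version, while the system with a type of all types and the one underlying Coq do have one, with axioms typing $\mathsf{I}$, $\mathsf{K}$ and $\mathsf{S}$. Theorems~\ref{thm:main} and~\ref{thm:necessity} draw a similar line. Their expressions retain binders, however, and their conversion rule appeals to $\beta$-conversion of such expressions, so the problem of axiomatizing equality does not arise. Martin-L\"of~\cite{ML} used function constants with defining equations in place of $\lambda$-abstraction. His theory has infinitely many of them, and no equality under binders.

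\subsubsection*{Contexts and substitutions}
The system $\Gamma_\infty$ of Geuvers et al.~\cite{Geuvers} and the context-free theories of~\cite{HB} remove contexts but keep variables and binders. The latter apply to all standard theories, and so are more general than our result. Categories with families~\cite{Dybjer} remove variables, but have sorts of contexts and substitutions, and an operation of substitution. A combinatory theory has only types and terms.

\subsubsection*{Open questions}
It would be useful to have a short, explicit list of closed equations. We also leave open the treatment of rules with equation premises. Their abstractions cannot be expressed by closed equations in the way used here.

\appendix

\section{Proofs of statements}

\subsection{Proofs about theories over $\Base$}
\label{app:theories}

\begin{proof}[Proof of Proposition~\ref{prop:currying}]
Refine the order of the additional rules to a well-order. We construct by recursion an extension $T'$ of $\Base$, together with realizations $\varphi$ of $T$ in $T'$ and $\psi$ of $T'$ in $T$. Both are the identity on $\Base$, and they are mutually inverse up to judgemental equality, so $\psi$ is an equivalence.

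Suppose this has been done for the rules preceding $R$, and let $R$ have premises $\{\vec{x}_k \of \vec{A}_k\}\, M_k(\vec{x}_k) : B_k$. By recursion on $k$, define a context $\Theta$ with variables $m_k : \pi\vec{x}_k.\,\code{B_k[I]}$, where $I$ instantiates $M_k(\vec{x}_k)$ by the application of $m_k$ to $\vec{x}_k$. Conversely, let $J$ substitute $\lambda\vec{x}_k.\,M_k(\vec{x}_k)$ for $m_k$. By induction on $k$ and (F1), both are well-typed, $I$ followed by $J$ is equal to the identity by $\beta$, and $J$ followed by $I$ is equal to the identity by $\eta$.

\inCase{Case of a symbol $S$ with result type $B$}
Declare $c_S : \varphi(\pi\Theta.\,\code{B[I]})$. Let $\psi(c_S) = \lambda\Theta.\,S(\vec{M})[I]$, and let $\varphi(S(\vec{M}))$ be the application of $c_S$ to the terms $\varphi(J(m_k))$. These have the required types. We get $\psi\varphi(S(\vec{M})) \equiv S(\vec{M})$ by $\beta$, and $\varphi\psi(c_S) \equiv c_S$ by $\beta$ and $\eta$. Congruence extends these equations to all expressions.

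\inCase{Case of an equality rule with conclusion $s \equiv t : B$}
Add the closed equation $\varphi(\lambda\Theta.\,s[I]) \equiv \varphi(\lambda\Theta.\,t[I])$. Its image under $\psi$ follows from $R$ and congruence for $\lambda$. Applying both its sides to the terms $\varphi(J(m_k))$ and using $\beta$ derives the image of $R$ under $\varphi$.
\end{proof}

\subsection{Proofs of meta-theorems about combinatory theories}
\label{app:meta}

\begin{proof}[Proof of Lemma~\ref{lem:abstraction}]
We proceed by induction on the expression. By (F3) and Lemma~\ref{lem:codes}, it suffices to consider a term at the type given by its head symbol.

\inCase{Case of a variable}
This is the assumption on $\rho$.

\inCase{Cases of a constant $c$ and of $\U_j$}
The contraction rules show that $\KK(a,\code{B_c},c)$ is an abstraction of $c$, with family $\kappa(a,\code{B_c})$, and that $\kappa(a,\uu_j)$ is a family for $\U_j$.

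\inCase{Case $\sigma(t_1, \ldots, t_k)$}
Inversion gives $\Delta \vdash t_m : B_m[\vec{t}\,]$, so by the induction hypothesis $t_m\sh$ is an abstraction of $t_m[\theta]$. We show by induction on $m$ that
\[
  \Gamma \vdash t_m\sh : \Prod(a,F_m[\vec{t}\,\sh])
  \qquad\text{and}\qquad
  \Gamma, x \of a \vdash \App(a,F_m[\vec{t}\,\sh],t_m\sh,x) \equiv t_m[\theta].
\]
Assuming this for smaller indices, we may substitute $a, t_1\sh, \ldots, t_{m-1}\sh$ into the equation that makes $F_m$ a family. By (F4),
\[
  F_m[\vec{t}\,\sh] \cdot x \equiv \code{B_m}[t_1\sh \cdot x, \ldots, t_{m-1}\sh \cdot x] \equiv \code{B_m}[\vec{t}\,[\theta]].
\]
Thus $F_m[\vec{t}\,\sh]$ is a family for the type of $t_m[\theta]$. By extensionality at $\Gamma$ it is equal to the family that comes with $t_m\sh$, and both claims follow.

This proves (3). We may therefore substitute $(a,\vec{t}\,\sh)$ into the judgements that characterize $\sigma^*$. They show that $\sigma^*(a,\vec{t}\,\sh)$ is an abstraction of, or a family for, $\sigma(t_1\sh \cdot x, \ldots, t_k\sh \cdot x)$. By congruence the latter equals $\sigma(\vec{t}\,)[\theta]$.

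\smallskip
For the last claim of the lemma, take $\Delta = (\Gamma, x \of a)$, the identity substitution, and the standard assignment.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:constant}]
We proceed by induction on the expression. If $B \equiv B'$, then $\KK(a,\code{B},t) \equiv \KK(a,\code{B'},t)$ by Lemma~\ref{lem:codes} and (F4), so again it suffices to consider the type given by the head symbol. For variables, constants and $\U_j$ the two sides then coincide.

For $\sigma(\vec{t}\,)$, inversion shows that $\vec{t}$ is a substitution for $\Theta_\sigma$. The induction hypothesis gives $t_m\sh \equiv \KK(a,\code{B_m[\vec{t}\,]},t_m)$. By (L2), the terms on the right, preceded by $a$, form a substitution for $\Theta^*_\sigma$. By (F4), the value of $\sigma^*$ at them equals $\sigma^*(a,\vec{t}\,\sh)$. The equation in (L2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deduction}]
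We proceed by induction on the derivation, which takes place entirely in the context $\Gamma, x \of a$.

\inCase{Case of a variable}
For $y : B$ in $\Gamma$ we have $y\sh : \Prod(a,\kappa(a,\code{B}))$, and $\kappa(a,\code{B}) \equiv B\sh$ by Lemma~\ref{lem:constant}. For $x$ we have $\II(a) : \Prod(a,\kappa(a,a))$, and $\kappa(a,a) \equiv \El(a)\sh$ by the same lemma.

\inCase{Case of a rule without premises}
The conclusion is closed, hence derivable in $\Gamma$, and Lemma~\ref{lem:constant} applies to its constituents. This settles $\U_j$, the constants, and their congruence rules. For a closed equation $s \equiv t : B$ we get
\[
  s\sh \equiv \KK(a,\code{B},s) \equiv \KK(a,\code{B},t) \equiv t\sh
\]
at the type $\Prod(a,\kappa(a,\code{B})) \equiv \Prod(a,B\sh)$. For the type equation among the universe rules we get $\El(\uu_j)\sh \equiv \kappa(a,\uu_j) = \U_j\sh$.

\inCase{Case of a specific rule with premises}
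Such a rule $\Theta \vdash \mathcal{J}$ belongs to $\Comb_0$. Suppose it is instantiated at $\vec{t}$. By the induction hypotheses and~\eqref{eq:compositional}, the terms $(a,\vec{t}\,\sh)$ form a substitution for $\Theta\sh$. Substituting them into (L1) gives $\mathcal{J}\sh[\vec{t}\,\sh]$, which is $(\mathcal{J}[\vec{t}\,])\sh$.

\inCase{Case of the congruence rule for an operator}
Suppose the conclusion is $\sigma(\vec{s}\,) \equiv \sigma(\vec{t}\,)$. As in the previous case, $(a,\vec{s}\,\sh)$ is a substitution for $\Theta_\sigma\sh$. The induction hypotheses for the equational premises give $s_m\sh \equiv t_m\sh$. Apply (F4) to the instance of (L1) for $\sigma$.

\inCase{Remaining cases}
Reflexivity, symmetry and transitivity follow from the same rules for terms. For conversion along $A \equiv B$, the two types have the same level by Lemma~\ref{lem:codes}. The induction hypothesis gives $A\sh \equiv B\sh$, and we convert along $\Prod(a,A\sh) \equiv \Prod(a,B\sh)$.
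\end{proof}

\subsection{Proofs about the correspondence}
\label{app:correspondence}

\begin{proof}[Proof of Lemma~\ref{lem:relation}]
Well-formedness is immediate from the clauses.

For (1), use induction on the derivation of $e \tr e'$. All side conditions are judgements of $D$, which are stable under these operations. In the substitution property, the case $y \tr y$ becomes the assumption $s \tr s'$, weakened.

For (2), use induction on $e$. Every translate is equal to one obtained by the clause for the head of $e$. Suppose that $(a,\{x\}b)$ is related to both $(a',F)$ and $(a'',G)$. The induction hypothesis gives $a' \equiv a''$, so by (1) we may compare the translates of $b$ in $\Gamma, x \of a'$. This gives $F \cdot x \equiv G \cdot x$, and $F \equiv G$ by Theorem~\ref{thm:extensional}. The cases of $\El$, $\pi$ and $\app$ now follow by congruence. Two translates $f$ and $g$ of $\lambda(a,\{x\}b,\{x\}t)$ satisfy $f \cdot x \equiv g \cdot x$ by the induction hypothesis for $t$, so they are equal by extensionality.

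For (3), use induction on the derivation of $e \tr e'$. Clause~(0) holds because the realization preserves equations. Clauses (1), (2) and (4) follow by congruence from the realizations of the operators. In clause~(3), $\eta$ gives
\[
  \real{f} \equiv \lambda(\real{a'},\{x\}\real{F \cdot x},\{x\}\real{f \cdot x}),
\]
and we conclude by congruence for $\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:translation}]
We proceed by induction on the derivation in $T$, for all $\Gamma$ at once. An abstracted premise is derived from its body in an extended context $\Gamma_0, x \of a$. We apply the induction hypothesis to that body in $\Gamma, x \of a'$, where $a'$ is a translate of $a$.

By clause~(0) and Lemma~\ref{lem:relation}(2), the translates of an expression, if there are any, form an equivalence class. The claim for an equation thus says that both sides have the same class of translates. This settles reflexivity, symmetry, transitivity and conversion. Variables are covered by the assumption on $\Gamma$, and the additional rules of $T$ by the assumption that $D$ matches $T$, in both cases after weakening. The universe rules are shared by the two theories.

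In each remaining rule, the first two premises give $a \tr a'$ and $b \tr b'$, with $\Gamma, x \of a' \vdash b' : \U_j$. By Theorem~\ref{thm:extensional} there is a family $F$ for $\El(b')$, and so $(a,\{x\}b) \tr (a',F)$.

\inCase{Case $\pi$}
Apply clause~(2).

\inCase{Case $\lambda$}
We have $t \tr t'$ with $t' : b'$. Take an abstraction $f : \Prod(a',F)$ of $t'$. Then $t \tr f \cdot x$, and clause~(3) applies.

\inCase{Case $\app$}
The arguments $g$ and $s$ have translates $g' : \Prod(a',F)$ and $s' : a'$, so clause~(4) applies. The type $F \cdot s'$ of the result is a translate of $b[s/x]$ by Lemma~\ref{lem:relation}(1).

\inCase{Case $\beta$}
With $f$ and $s'$ as above, the left-hand side has the translate $f \cdot s'$. So does the right-hand side $t[s/x]$, by substitution in $t \tr f \cdot x$.

\inCase{Case $\eta$}
If $g \tr g'$, then $\app(a,\{y\}b[y/x],g,x) \tr g' \cdot x$ by weakening and clause~(4). By clause~(3) the left-hand side also has the translate $g'$.

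\inCase{Case of a congruence rule}
The left-hand side has a translate, obtained as above. By the induction hypotheses for the equational premises, corresponding arguments of the two sides have the same translates. The clauses depend on the arguments only through their translates, so the right-hand side has the same translate as the left-hand side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:roundtrip}]
We first prove the claim for expressions all of whose constants satisfy $\real{c} \tr c$, by induction on the expression. Variables, $\U_i$ and $\El$ are immediate. If $\real{a} \tr a$ and $\real{b} \tr b$, with $x$ not in $b$, then $(\real{a},\{x\}\real{b}) \tr (a,\kappa(a,b))$. By (L4) this gives the cases of $\arr$ and $\ap$. If $\real{a} \tr a$ and $\real{F} \tr F$, then the argument for $\ap$ shows that $\real{F \cdot x} \tr F \cdot x$. This gives the cases of $\Prod$ and $\App$.

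It remains to show $\real{c} \tr c$ for every constant. The constants of $T$ are realized by themselves. For those introduced by the definitions of $\Comb_0$, we use induction on the order of the definitions. Let $c : p$ have the contraction rule $\Delta \vdash c \cdot \vec{x} \equiv t$. Only earlier constants occur in $p$, $\Delta$, $t$ and the annotations of the applications, so the first part applies to them.

By Lemma~\ref{lem:translation}, $\real{c}$ has a closed translate $c'$, whose type is a translate of $\real{p}$ and hence equal to $p$. For a fresh variable $z \of p$ the first part gives $\real{z \cdot \vec{x}} \tr z \cdot \vec{x}$, so by substitution $\real{c \cdot \vec{x}} \tr c' \cdot \vec{x}$. We also have $\real{t} \tr t$. Since $T$ derives $\real{c \cdot \vec{x}} \equiv \real{t}$, Lemmas~\ref{lem:translation} and~\ref{lem:relation}(2) give
\[
  \Delta \vdash c' \cdot \vec{x} \equiv t \equiv c \cdot \vec{x}.
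\]
Applying extensionality once for each variable of $\Delta$, starting from the last, yields $c' \equiv c$. Hence $\real{c} \tr c$.
\end{proof}

\end{document}
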